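\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\XX{\mathbb{X}}
\def\EE{\mathbb{E}}
\def\TT{\mathbb{T}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Reifenberg parameterizations in Banach spaces]{Reifenberg parameterizations in Banach spaces:\\ a power gain characterizes Hilbert space}
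\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Reifenberg flat set in Hilbert space has local bi-Lipschitz parameterizations if its flatness numbers are square summable, uniformly over its points. In an arbitrary Banach space, summability with exponent $1$ suffices. For curves, Edelen, Naber, and Valtorta and Badger and McCurdy showed that the exponent improves to the smoothness power of the space. We determine what happens in every dimension $k\geq2$: the parameterization theorem holds with some exponent greater than $1$ if and only if the space is isomorphic to a Hilbert space. Every other Banach space contains a Reifenberg flat surface whose flatness numbers are summable to all powers greater than $1$, but which does not embed bi-Lipschitzly into $\RR^k$, even locally. In particular, the sharp exponent in $\ell_p$ is $1$ for every $p\neq2$.
\end{abstract}

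\maketitle
\tableofcontents

\section{Introduction}

A closed set that stays near $k$-dimensional planes at all locations and scales is locally a topological disk. This is Reifenberg's theorem \cite{Reif}. The disk may be a snowflake, and we may ask how fast the errors of approximation must decay for it to have a bi-Lipschitz parameterization. When $k=1$, this question is a close relative of the Analyst's Traveling Salesman Problem \cite{Jones,Ok,Schul}. The triangle inequality suggests that the errors should be summable. In Hilbert space, it is enough that their squares be summable. This \emph{power gain} is essential in applications, for instance to singular sets of harmonic maps \cite{NV}. For curves, a power gain survives in $\ell_p$ for all $1<p<\infty$, and the sharp traveling salesman exponents there were found by Badger and McCurdy \cite{BM1,BM2}.

In this paper, we identify the Banach spaces in which there is a power gain for parameterizations of dimension $k\geq2$. They are exactly the isomorphs of Hilbert spaces.

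\subsection{Reifenberg's theorem in Hilbert space and for curves}

Let $\XX$ be a real Banach space with $\dim\XX>k$. For a closed set $\Sigma\subset\XX$, a point $x\in\Sigma$, and $r>0$, define
\[
\theta_\Sigma(x,r)=\frac1r\inf_L\max\Big\{\sup_{y\in\Sigma\cap B(x,r)}\dist(y,L),\ \sup_{y\in L\cap B(x,r)}\dist(y,\Sigma)\Big\}\in[0,1],
\]
where $L$ ranges over affine $k$-planes and balls are closed. This is the bilateral version of Jones' beta number. We call $\Sigma$ \emph{$(k,\delta)$-Reifenberg flat} if $\theta_\Sigma\leq\delta$ everywhere. Set
\[
S_\alpha(\Sigma)=\sup_{x\in\Sigma}\int_0^\infty\theta_\Sigma(x,r)^\alpha\frac{dr}r,\qquad
U_\alpha(\Sigma)=\int_0^\infty\sup_{x\in\Sigma}\theta_\Sigma(x,r)^\alpha\frac{dr}r.
\]
Then $S_\alpha\leq U_\alpha$, and both are non-increasing in $\alpha$.

\begin{theorem}[Toro \cite{Toro}, David and Toro \cite{DT} in $\RR^n$; Edelen, Naber, and Valtorta {\cite[\S2]{ENV}}]\label{t:known}
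Suppose that one of the following holds:
\begin{itemize}
\item $\alpha=1$;
\item $\alpha=2$ and $\XX$ is a Hilbert space;
\item $k=1$ and $\XX$ is uniformly smooth of power type $\alpha$.
\end{itemize}
Then there is $\delta>0$ such that every closed $(k,\delta)$-Reifenberg flat set $\Sigma\subset\XX$ with $S_\alpha(\Sigma)<\infty$ is locally bi-Lipschitz equivalent to open subsets of $\RR^k$.
\end{theorem}

Edelen, Naber, and Valtorta show by a finite-dimensional example that the almost isometric estimate for graphs behind their proof can fail when $k\geq2$ and the norm is not Euclidean. Such an example cannot decide whether parameterizations exist. Indeed, the conclusion of Theorem \ref{t:known} is unaffected by passing to an equivalent norm, so it holds with $\alpha=2$ in every finite-dimensional space.

\subsection{Reifenberg's theorem in Banach spaces}

Our main result is the following.

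\begin{theorem}[no power gain outside of Hilbert space]\label{t:main}
Let $k\geq2$ and let $\XX$ be a Banach space that is not isomorphic to a Hilbert space. For all $\alpha_0>1$ and $\delta>0$, there is a closed $(k,\delta)$-Reifenberg flat set $\Sigma\subset\XX$ containing $0$ such that
\begin{enumerate}
\item $\Sigma$ agrees with a $k$-plane outside $B(0,1)$ and is a $C^{1,1}$ manifold away from $0$;
\item $S_\alpha(\Sigma)<\infty$ for every $\alpha>1$, and $S_{\alpha_0}(\Sigma)<\delta$;
\item no neighborhood of $0$ in $\Sigma$ admits a bi-Lipschitz embedding into $\RR^k$.
\end{enumerate}
\end{theorem}

\begin{corollary}[characterization of Hilbert space]
Let $k\geq2$, $\dim\XX>k$, and $1<\alpha\leq2$. The conclusion of Theorem \ref{t:known} holds for $(\XX,k,\alpha)$ if and only if $\XX$ is isomorphic to a Hilbert space.
\end{corollary}

Thus the exponent $\min(p,2)$ for curves in $\ell_p$ drops to $1$ for surfaces, however close $p\neq2$ is to $2$. The obstruction is not an excess of area, as $\Sigma$ can be taken to be Ahlfors regular (Remark \ref{r:area}). In many spaces, including $\ell_p$ for $p>2$, more is true.

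\begin{theorem}[no embedding into Hilbert space]\label{t:convex}
Let $k\geq2$, and suppose that $\XX$ has no equivalent uniformly convex norm of power type $2$. Then Theorem \ref{t:main} holds with $U_\alpha$ in place of $S_\alpha$ and with $\ell_2$ in place of $\RR^k$.
\end{theorem}

\begin{example}[the idea in $\ell_p$]
Here is an informal explanation. Near a segment in a flat surface, we can turn the surface about the segment by a fixed angle, using $N$ steps of size about $1/N$ on $N$ consecutive scales. This adds only about $N^{1-\alpha}$ to $U_\alpha$. Hence the surface can be made to contain a chain of small bumps along the segment, pointing in any direction we like, almost for free. Bumps of relative height $t$ in a new coordinate direction lengthen a segment in $\ell_p$ by about $t^p$, as in the examples of \cite{BM1}. In Euclidean space, the figure is $t^2$.

When $p>2$, this discrepancy forces a map $g:\Sigma\to\ell_2$ to stretch more with each generation of bumps. When $p<2$, we would like it to force $g^{-1}$ to stretch. But $g^{-1}$ stretches most along certain segments of $\RR^k$, and we must build $\Sigma$ without knowing where these land. Worse, $g$ can move them off any given thin strip by wrinkling the strip.
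\end{example}

Most of the paper is devoted to this second difficulty. By Kwapie\'n's theorem \cite{Kwapien}, $\XX$ is isomorphic to a Hilbert space if it has both Rademacher type $2$ and cotype $2$, that is, if $\EE|\sum\pm z_i|^2$ is bounded above and below by constant multiples of $\sum|z_i|^2$. After preliminaries in \S\ref{s:prelim}, we treat the failure of cotype $2$ in \S\ref{s:convex}. In \S\ref{s:inequality}, we prove an inequality for gradients of bi-Lipschitz maps of $\RR^k$, which says that lowering $\|Dg^{-1}\|$ in prescribed places raises it disproportionately elsewhere. In \S\ref{s:smooth}, we use this inequality twice to build a $2$-uniformly smooth norm out of the parameterizations themselves.

For comparison, we record in \S\ref{s:curves} a much simpler fact about curves. The gap between the necessary and sufficient exponents found in \cite{BM1} can close only in Hilbert space.

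\subsection{Related work}

The closest earlier work is \cite{ENV} and \cite{BM1}. The former also proves packing estimates for measures, which we do not address. Metric planes without bi-Lipschitz parameterizations were constructed by Laakso \cite{Laakso} and Bishop \cite{Bishop}, following higher-dimensional examples of Semmes \cite{Semmes}.

The quadrilateral argument in \S\ref{s:convex} is that of Laakso and of Lang and Plaut \cite{LP}; for its use in Banach spaces, see \cite{JS,BGN}. What we add there is that the graphs in question fit on very flat surfaces. The scheme in \S\ref{s:smooth} of nesting ever finer patterns to force stretching comes from Burago and Kleiner \cite{BK} and McMullen \cite{McM}, who used it for maps with prescribed Jacobian. Here the Jacobian is free to vary by a large factor, and Lemma \ref{l:key} is designed to cope with this. Young measures and weak continuity of minors are standard tools (see \cite{Muller}). The proof of Lemma \ref{l:rotate} is organized like Bony's propagation of maxima \cite{Bony}.

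\section{Twisting and gluing flat surfaces}\label{s:prelim}

From now on, $k\geq2$ and $1<\alpha\leq2$. A map $g$ is \emph{$D$-bi-Lipschitz} if $D^{-1}|x-y|\leq|g(x)-g(y)|\leq D|x-y|$, and $\RR^k$ carries the Euclidean norm. Since $r\theta_\Sigma(x,r)$ is non-decreasing in $r$,
\begin{equation}\label{e:flat}
\theta_\Sigma(x,r)^\alpha\leq6\,S_\alpha(\Sigma).
\end{equation}
A \emph{model surface over} a $k$-plane $V$ is a closed, $k$-dimensional, $C^{1,1}$ submanifold of a finite-dimensional subspace of $\XX$ that agrees with $V$ outside a bounded set. Each model surface has $\theta\lesssim\min(r,1/r)$, so that $U_\alpha<\infty$ for every $\alpha$.

\begin{lemma}[surgery]\label{l:surgery}
Let $\Sigma,\Sigma'$ be closed sets at Hausdorff distance less than $\eta\leq r_*$. Suppose that in each ball $B(x,2r_*)$ with $x\in\Sigma'$, the set $\Sigma'$ agrees with a member of a family $\mathscr F$ of closed sets. Then
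\[
S_\alpha(\Sigma')\leq\sup_{F\in\mathscr F}S_\alpha(F)+18S_\alpha(\Sigma)+2(\eta/r_*)^\alpha.
\]
The same holds for $U_\alpha$, with a sum over $\mathscr F$ in place of the supremum.
\end{lemma}

\begin{proof}
The number $\theta_{\Sigma'}(x,r)$ depends only on $\Sigma'\cap B(x,2r)$, which takes care of $r\leq r_*$. For $r\geq r_*$, we have $\theta_{\Sigma'}(x,r)\leq3\theta_\Sigma(\bar x,3r)+\eta/r$, where $\bar x\in\Sigma$ and $|x-\bar x|<\eta$.
\end{proof}

\begin{lemma}[twisting]\label{l:twist}
Let $V\subset\XX$ be a $k$-dimensional subspace, $W\subset V$ a linear hyperplane, $I\subset W$ a compact segment or a point, and $d\in\XX\setminus V$. For every $\delta>0$, there is a model surface $\Sigma\subset V+\RR d$ with $U_\alpha(\Sigma)<\delta$ that agrees with $V$ outside the $\delta$-neighborhood of $I$ and agrees with $W+\RR d$ near $I$.
\end{lemma}

\begin{proof}
Give $V$ an inner product and let $\nu\in V$ be a unit normal to $W$. The linear maps $T_ty=y+t\langle\nu,y\rangle(d-\nu)$, $0\leq t\leq1$, are uniformly injective, and $T_1V=W+\RR d$. Let $s(y)$ be the Euclidean distance from $y$ to $I$, so that $|\langle\nu,y\rangle|\leq s(y)$. Fix a smooth $\chi:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\epsilon,s_0>0$, put
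\[
\Theta(s)=\chi(\epsilon\log(s_0/s)),\qquad f(y)=T_{\Theta(s(y))}y,\qquad\Sigma=f(V).
\]
Then $f=T_0$ where $s\geq s_0$, and $f=T_1$ where $s\leq s_1:=s_0e^{-1/\epsilon}$.

For $0<s\leq a$, we have $s|\Theta(s)-\Theta(a)|\lesssim\epsilon s\log(a/s)\leq\epsilon(a-s)$. Taking $a=s(y_0)+r$ gives $|f(y)-T_{\Theta(a)}y|\lesssim\epsilon r$ for $|y-y_0|\leq r$. Hence $f$ is bi-Lipschitz, uniformly for small $\epsilon$, and $\theta_\Sigma\lesssim\epsilon$. Taking $a=s_0$ gives $|f(y)-y|\lesssim\epsilon s_0$. Finally, $|D^2f|\lesssim\epsilon/s_1$, because $|D^2s|\leq1/s$. Therefore
\[
\theta_\Sigma(x,r)\lesssim\epsilon\min(r/s_1,\,1,\,s_0/r)\quad\text{and}\quad U_\alpha(\Sigma)\lesssim\epsilon^{\alpha-1},
\]
with constants independent of $\epsilon$ and $s_0$.
\end{proof}

\begin{lemma}[gluing]\label{l:glue}
Suppose that for all $D\geq1$, $1<\alpha\leq2$, and $b>0$, some model surface in $\XX$ with $S_\alpha<b$ has a bounded subset with no $D$-bi-Lipschitz embedding into $\RR^k$. Then the conclusion of Theorem \ref{t:main} holds. The same is true with $U_\alpha$ and $\ell_2$ in place of $S_\alpha$ and $\RR^k$.
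\end{lemma}

\begin{proof}
Fix a $k$-dimensional subspace $V$. By Lemmas \ref{l:surgery} and \ref{l:twist}, at most $k$ twists about a point produce a model surface over $V$, with $U_\alpha$ as small as we like, that has a flat piece parallel to any given plane. Into this piece we can insert a tiny copy of a given model surface. So we may assume that the surfaces in the hypothesis are over $V$.

Let $x_0\in V$ be a unit vector, let $\sigma>0$ be small, and put $B_i=B(2^{-i}x_0,\sigma4^{-i})$ and $\alpha_i=\min(\alpha_0,1+1/i)$ for $i\geq1$. Choose $\Sigma_i$ with $S_{\alpha_i}(\Sigma_i)<\sigma2^{-i}$, scaled and translated so that $\Sigma_i=V$ outside $\frac12B_i$ and $\Sigma_i\cap B_i$ has no $i$-bi-Lipschitz embedding. Let $\Sigma$ agree with $\Sigma_i$ in $B_i$ and with $V$ elsewhere. Properties (1) and (3) are clear.

Let $x\in\Sigma$. As long as $B(x,2r)$ meets at most one ball $B_i$, the number $\theta_\Sigma(x,r)$ equals $0$ or $\theta_{\Sigma_i}(x,r)$, with $i$ depending only on $x$. If it meets two or more, then $2^{-i}\lesssim r$ for each $B_i$ that it meets, and comparison with $V$ gives $\theta_\Sigma(x,r)\lesssim\sigma\min(r,1/r)$. Hence
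\[
S_\alpha(\Sigma)\leq\sup_iS_\alpha(\Sigma_i)+C\sigma,\qquad U_\alpha(\Sigma)\leq\sum_iU_\alpha(\Sigma_i)+C\sigma.
\]
Since $\alpha_i\leq\alpha$ for all but finitely many $i$, property (2) follows. Reifenberg flatness follows from \eqref{e:flat}.
\end{proof}

\section{Uniform convexity and embeddings into Hilbert space}\label{s:convex}

A \emph{dyadic martingale} is a sequence of maps $M_n:\{\pm1\}^n\to\XX$ with $M_{n+1}(\omega,\pm1)=M_n(\omega)\pm d_n(\omega)$. Pisier \cite{Pisier} proved that $\XX$ has an equivalent uniformly convex norm of power type $2$ if and only if there is a constant $C$ such that
\begin{equation}\label{e:cotype}
\sum_{n<N}\EE|d_n|^2\leq C\,\EE|M_N|^2
\end{equation}
for all dyadic martingales. Taking each $d_n$ constant shows that \eqref{e:cotype} implies cotype $2$.

\begin{proposition}\label{p:convex}
Let $(M_n)_{n=0}^N$ be a dyadic martingale such that $M_n(\omega)$ and $d_n(\omega)$ are always linearly independent. For every $b>0$, there are a model surface $\Sigma$ with $U_\alpha(\Sigma)<b$ and a finite set $F\subset\Sigma$ such that, if $F$ has a $D$-bi-Lipschitz embedding into $\ell_2$, then \eqref{e:cotype} holds for this martingale with $C=4D^4$.
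\end{proposition}

\begin{proof}
Let $\sigma=1/(2N)$. We construct model surfaces $\Sigma_n$, finite sets of marked points, and finite families $\mathscr I_n$ of disjoint segments in $\Sigma_n$, near each of which $\Sigma_n$ is flat. Each $I\in\mathscr I_n$ has a label $\omega\in\{\pm1\}^n$ and is a translate of $[0,\ell_IM_n(\omega)]$. For each label, the numbers $\ell_I$ sum to $(1-\sigma)^n$. Start with a plane containing the segment $[0,M_0]$, and mark its endpoints.

Given $\Sigma_n$, twist it about each $I\in\mathscr I_n$, if necessary, so that near $I$ it is a plane containing the direction $d_n(\omega)$. Confine the twists to neighborhoods so small that all marked points remain on the new surface $\Sigma_{n+1}$. By Lemma \ref{l:surgery}, we can make $U_\alpha(\Sigma_{n+1})$ exceed $19U_\alpha(\Sigma_n)$ by as little as we like, and so arrange that $U_\alpha(\Sigma_N)<b$.

Divide $I$ into $m$ equal pieces. To the piece starting at $a$, attach the parallelogram with vertices
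\[
a,\qquad a+\frac{\ell_I}{2m}(M_n\pm d_n)(\omega),\qquad a+\frac{\ell_I}mM_n(\omega).
\]
For large $m$, these lie in the flat part of $\Sigma_{n+1}$ close to $I$. Shrink each side about its midpoint by the factor $1-\sigma$ and give it the label $(\omega,\pm1)$ that matches its direction. The resulting segments form $\mathscr I_{n+1}$. Mark their endpoints and the vertices of the parallelograms. Let $F$ be the set of all points marked through stage $N$.

Suppose that $g:F\to\ell_2$ satisfies $|x-y|\leq|g(x)-g(y)|\leq D^2|x-y|$. Write $\Delta_I$ for the increment of $g$ between the ends of $I$, and let $e_n=2^{-n}\sum_{I\in\mathscr I_n}|\Delta_I|^2/\ell_I$. In Hilbert space, the squares of the sides of a quadrilateral sum to at least the squares of its diagonals. Together with Cauchy--Schwarz, this shows that the $4m$ sides $I'$ attached to $I$ satisfy
\[
\frac12\sum_{I'}\frac{|\Delta_{I'}|^2}{\ell_{I'}}\geq\frac{|\Delta_I|^2}{\ell_I}+\ell_I|d_n(\omega)|^2,\qquad \ell_{I'}=\frac{\ell_I}{2m}.
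\]
Shrinking $I'$ lowers $|\Delta_{I'}|^2/\ell_{I'}$ by at most $2\sigma D^4\ell_{I'}|M_{n+1}|^2$. Since $(1-\sigma)^n\geq1/2$ and $\EE|M_n|^2$ is non-decreasing,
\[
e_{n+1}\geq e_n+\tfrac12\EE|d_n|^2-2\sigma D^4\,\EE|M_N|^2.
\]
Sum over $n$ and use $e_N\leq D^4\EE|M_N|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Given $D$, choose a martingale that violates \eqref{e:cotype} with $C=4D^4$. A small perturbation makes $M_n(\omega)$ and $d_n(\omega)$ linearly independent. Apply Proposition \ref{p:convex} and Lemma \ref{l:glue}.
\end{proof}

\section{An inequality for gradients of bi-Lipschitz maps}\label{s:inequality}

Let $V$ be a $k$-dimensional vector space, $\Lambda\subset V$ a lattice, and $\TT=V/\Lambda$. A \emph{frequency} is a nonzero linear functional $\xi$ on $V$ with $\xi(\Lambda)\subset2\pi\ZZ$. The next definition lists the properties of $(y,Dg(y)^{-1})$ that we need, when $g:V\to\RR^k$ is bi-Lipschitz and close to $A_0^{-1}$ at large scales.

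\begin{definition}[gradient pairs]
Let $A_0:\RR^k\to V$ be a linear isomorphism. A \emph{gradient pair with mean $A_0$} is a random pair $(y,A)$, with $y$ uniform in $\TT$ and $A$ in a compact set of isomorphisms $\RR^k\to V$, such that $J:=\det(A^{-1}A_0)>0$,
\begin{equation}\label{e:Y1}
\EE[J]=1,\qquad\EE[JA]=A_0,
\end{equation}
and, for every frequency $\xi$ and every $z\in\ker\xi$,
\begin{equation}\label{e:Y2}
\EE[\cos\xi(y)\,J\,\xi\circ A]=0,\qquad\EE[\cos\xi(y)\,A^{-1}z]=0.
\end{equation}
\end{definition}

Now give $V$ a Euclidean norm and let $\|A\|$ be the operator norm. For $D$-bi-Lipschitz $A$ and parameters $\lambda\geq1$ and $0<\kappa\leq\lambda^{-2}$, define
\begin{equation}\label{e:Phi}
E(A)=\exp\big(\lambda(|\det A|^{-1}-D^k)\big)\in(0,1],\qquad\Phi(A)=\|A\|+\kappa E(A).
\end{equation}
Note that $E$ is bounded below by a positive constant depending only on $\lambda$, $k$, and $D$. The purpose of the small term $\kappa E$ is to penalize oscillation of the Jacobian.

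\begin{lemma}[one step]\label{l:key}
There is $\lambda_0=\lambda_0(k,D)$ such that the following holds when $\lambda\geq\lambda_0$. Let $(y,A)$ be a gradient pair with mean $A_0$, where $A$ and $A_0$ are $D$-bi-Lipschitz. Let $v,w$ be unit vectors with $A_0v=\|A_0\|w$. Let $\Xi$ be a nonempty finite set of frequencies, no two of them opposite, and let $s\neq0$. Put
\begin{gather*}
\phi(y)=\sum_{\xi\in\Xi}\cos\xi(y),\qquad\tau_\xi=\frac{\xi(w)}{|\xi|},\qquad\mu=\lambda\sqrt{\kappa E(A_0)},\\
N_0=\#\{\xi\in\Xi:|\tau_\xi|\leq\mu/\lambda\},\qquad\Gamma=\sum_{\xi\in\Xi}\frac{s^2}{\mu^2+\tau_\xi^2},
\end{gather*}
and assume that
\begin{equation}\label{e:spectral}
\Gamma\leq\lambda^{3/2}s^2N_0/\mu^2\quad\text{and}\quad\Gamma\leq|s|/\lambda^2.
\end{equation}
If $\gamma:\TT\to[0,\infty)$ is continuous and
\begin{equation}\label{e:constraint}
\Phi(A)+s\phi(y)\leq\Phi(A_0)+\gamma(y)\quad\text{almost surely},
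\end{equation}
then $\EE[\gamma]>\Gamma$.
\end{lemma}

The first condition in \eqref{e:spectral} holds when the numbers $\tau_\xi$ are spread evenly around $0$. The point of the lemma is that $\Gamma$ is then much larger than $\EE[(s\phi)^2]$ if $\kappa$ is small.

\begin{proof}
Suppose that $\EE[\gamma]\leq\Gamma$. Implicit constants depend only on $k$ and $D$; in particular, $J\simeq1$. Write
\[
L=\|A_0\|,\qquad a=\|A\|-L,\qquad j=J-1,\qquad c=\|A\|-\langle Av,w\rangle\geq0,
\]
and let $\hat\xi\in V$ be the unit vector representing $\xi/|\xi|$. Expanding squares gives
\begin{equation}\label{e:c}
|Av-\|A\|w|^2\leq2\|A\|c,\qquad|A^Tw-\|A\|v|^2\leq2\|A\|c.
\end{equation}

\emph{Step 1: an energy identity.} With $\nu=\lambda/|\det A_0|\simeq\lambda$, we have $\kappa E(A)=(\mu/\lambda)^2e^{\nu j}$. Put $\kappa'=(\mu/\lambda)^2\nu\simeq\mu^2/\lambda$. By \eqref{e:constraint},
\begin{equation}\label{e:q}
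q:=\gamma-a-\kappa'j-s\phi\geq(\mu/\lambda)^2(e^{\nu j}-1-\nu j)\gtrsim\mu^2\min(j^2,|j|/\lambda).
\end{equation}
By \eqref{e:Y1}, $\EE[Ja]=\EE[Jc]$ and $\EE[Jj]=\EE[j^2]$. Also $\EE[\phi]=0$. Multiplying the definition of $q$ by $J$ and taking expectations, we find that
\begin{equation}\label{e:W}
W:=\EE[c+q+\kappa'j^2]\lesssim\Gamma+|s|\,|\EE[j\phi]|.
\end{equation}
Since $a$ is bounded, the definition of $q$ also gives $a^2\lesssim\gamma+q+(\kappa'j)^2+s^2\phi^2$. As $\mu\leq1$, we have $s^2\EE[\phi^2]\leq\Gamma$. Hence, using \eqref{e:c},
\begin{equation}\label{e:a}
\EE[a^2]+\EE|Av-Lw|^2\lesssim W+\Gamma.
\end{equation}
Let $\phi'$ be the sum of any $N$ of the terms of $\phi$. Split $j$ according to whether $|j|\leq1/\lambda$, and use \eqref{e:q}, $\EE[\phi'^2]=N/2$, and $|\phi'|\leq N$. This gives
\begin{equation}\label{e:j}
|\EE[j\phi']|\lesssim\sqrt{NW}/\mu+N\lambda W/\mu^2.
\end{equation}

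\emph{Step 2: the bound $W\lesssim\Gamma$.} Write $\phi=\phi_1+\phi_2$, where $\phi_1$ collects the $N_1$ frequencies with $|\tau_\xi|\leq\mu$. Then $s^2N_1\leq2\mu^2\Gamma$, so \eqref{e:j} and \eqref{e:spectral} yield
\[
|s|\,|\EE[j\phi_1]|\lesssim\sqrt{\Gamma W}+\lambda\Gamma W/|s|\leq\sqrt{\Gamma W}+W/\lambda.
\]
For the other frequencies, the first identity in \eqref{e:Y2} says that
\[
L\tau_\xi\,\EE[j\cos\xi(y)]=-\big\langle\EE[\cos\xi(y)\,J(Av-Lw)],\hat\xi\big\rangle.
\]
By Cauchy--Schwarz, Bessel's inequality, and \eqref{e:a},
\[
|s|\,|\EE[j\phi_2]|\lesssim\Big(\sum_{|\tau_\xi|>\mu}\frac{s^2}{\tau_\xi^2}\Big)^{1/2}\sqrt{W+\Gamma}\lesssim\sqrt{\Gamma(W+\Gamma)}.
\]
For large $\lambda$, \eqref{e:W} now gives $W\lesssim\Gamma$.

\emph{Step 3: frequencies almost orthogonal to $w$.} Let $p=(A^{-1})^Tv$. By \eqref{e:c}, we have $|p-w/\|A\||\lesssim\sqrt c$, and so $\EE|p-w/L|^2\lesssim\Gamma$. Moreover,
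\[
1=\langle p,Av\rangle=\|A\|\langle p,w\rangle+\big\langle p-w/\|A\|,\,Av-\|A\|w\big\rangle-c/\|A\|.
\]
Thus $\langle p,w\rangle=1/\|A\|+O(c)$, and therefore
\begin{equation}\label{e:p}
L^2\langle p,w\rangle=L-a+O(c+a^2)=L+s\phi+\kappa'j+O(c+a^2+q+\gamma).
\end{equation}
The last error term has $L^1$ norm $\lesssim\Gamma$. The second identity in \eqref{e:Y2}, with $z=w-\tau_\xi\hat\xi$, says that
\[
\EE[\cos\xi(y)\langle p,w\rangle]=\tau_\xi\big\langle\EE[\cos\xi(y)(p-w/L)],\hat\xi\big\rangle.
\]
Let $\phi_0$ collect the $N_0$ frequencies with $|\tau_\xi|\leq\mu/\lambda$. Bessel's inequality gives $|\EE[\phi_0\langle p,w\rangle]|\lesssim(\mu/\lambda)\sqrt{N_0\Gamma}$. Multiply \eqref{e:p} by $\phi_0$, take expectations, and use \eqref{e:j} on the term $\kappa'j$. We obtain
\[
|s|N_0\lesssim(\mu/\lambda)\sqrt{N_0\Gamma}+N_0\Gamma\leq(\lambda^{-1/4}+\lambda^{-2})|s|N_0,
\]
where the last inequality is \eqref{e:spectral}. Since \eqref{e:spectral} also forces $N_0\geq1$, this is impossible for large $\lambda$.
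\end{proof}

\section{Uniform smoothness and proof of the main theorem}\label{s:smooth}

Our goal in this section is the following proposition.

\begin{proposition}[parameterizations yield a smooth norm]\label{p:smooth}
Let $Z$ be a normed space with $k<\dim Z<\infty$, and let $b_0>0$ and $D\geq1$. Suppose that every bounded subset of every model surface in $Z$ with $S_\alpha<b_0$ has a $D$-bi-Lipschitz embedding into $\RR^k$. Then $Z$ has a norm $N$ with $D^{-1}|z|\leq N(z)\leq D|z|$ and
\begin{equation}\label{e:smooth}
N(x+z)^2+N(x-z)^2\leq2N(x)^2+2D^2|z|^2\quad\text{for all }x,z\in Z.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Kwapie\'n's theorem, $\XX$ fails cotype $2$ or type $2$. In the first case, Theorem \ref{t:convex} applies. In the second, given $D$, choose a subspace $Z$ of finite dimension greater than $k$ containing vectors with $\EE|\sum\pm z_i|^2>D^4\sum|z_i|^2$. Iterating \eqref{e:smooth} would give the opposite inequality. So the hypothesis of Proposition \ref{p:smooth} fails for all $\alpha$ and $b_0$, and Lemma \ref{l:glue} applies.
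\end{proof}

We assume the hypothesis of Proposition \ref{p:smooth} until its proof is complete. Constants may now depend on $Z$, and $V$ denotes a $k$-dimensional subspace of $Z$. By McShane's theorem, a $D$-bi-Lipschitz map from a subset of $Z$ to $\RR^k$ extends to a $kD$-Lipschitz map on $Z$.

\subsection{Periodic patterns}

\begin{definition}[patterns]
A \emph{pattern over $V$} is a pair $P=(\Sigma,\Lambda)$, where $\Sigma\subset Z$ is a model surface over $V$, $\Lambda\subset V$ is a lattice, and the $\Lambda$-translates of the closure of the symmetric difference $\Sigma\triangle V$ are pairwise disjoint. For $F\subset\Lambda$, let
\[
P^F=V\triangle\bigcup_{a\in F}\big((\Sigma\triangle V)+a\big),\qquad\cost(P)=\sup_{F\subset\Lambda}S_\alpha(P^F).
\]
Let $\cK(P)$ be the set of linear isomorphisms $A:\RR^k\to V$ for which there are radii $R\to\infty$ and $D$-bi-Lipschitz maps $g_R:P^\Lambda\cap B(0,R)\to\RR^k$ with $\sup_x|Ag_R(x)-x|=o(R)$. Let $C(P)\subset V$ be the closed convex hull of $\{Av:A\in\cK(P),\ |v|\leq1\}$.
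\end{definition}

Thus $P^F$ is the plane $V$ with a copy of the modification switched on at each point of $F$, and $\cK(P)$ records the possible large-scale behavior of parameterizations of the periodic surface. Every $A\in\cK(P)$ is $D$-bi-Lipschitz.

\begin{lemma}[blow-up]\label{l:blowup}
Let $O\subset Z$ be open. Suppose that $kD$-Lipschitz maps $g_m:Z\to\RR^k$ converge locally uniformly to $g$ along a sequence $m\to\infty$, and that $g_m$ is $D$-bi-Lipschitz on $O\cap m^{-1}P^\Lambda$. Then $g|_{O\cap V}$ is $D$-bi-Lipschitz, and the inverse of its derivative lies in $\cK(P)$ almost everywhere.
\end{lemma}

\begin{proof}
The first claim holds because $m^{-1}P^\Lambda\to V$ in Hausdorff distance. At a point of differentiability, $g|_V$ is within $o(r)$ of its affine approximation on a ball of radius $2r$. Choose $m=m(r)$ so large that $|g_m-g|=o(r)$ there and $mr\to\infty$ as $r\to0$. Recenter at a nearby point of $m^{-1}\Lambda$ and dilate by $m$.
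\end{proof}

If $\cost(P)<b_0$, then our hypothesis applies to $P^F$ for all finite $F$. By Arzel\`a--Ascoli and Lemma \ref{l:blowup}, $\cK(P)$ is nonempty. Hence
\begin{equation}\label{e:body}
V\cap B(0,1/D)\subset C(P)\subset V\cap B(0,D).
\end{equation}

The next lemma reduces the construction of patterns to statements about gradient pairs. Fix a Euclidean norm $|\cdot|_2$ on $Z$ and a unit vector $h\perp V$, and let $\pi$ be the orthogonal projection onto $V$. For $\zeta\in V$, put
\[
V_\zeta=\{y+\langle\zeta,y\rangle h:y\in V\}.
\]
Let $\mathcal A$ be the compact set of maps $\pi A$, where $A:\RR^k\to V_\zeta$ is linear and $D$-bi-Lipschitz and $|\zeta|_2\leq3$. Write $\|u\|=\sup|u|+\sup|\nabla u|+\sup|D^2u|$.

\begin{lemma}[substitution]\label{l:sub}
Let $|\zeta|_2\leq1$, and let $u$ be a smooth function on a torus $\TT=V/\Lambda$ with $\|u\|\leq1$. Let $\Psi:\TT\times\mathcal A\to\RR$ and $\Psi_0:\mathcal A\to\RR$ be continuous. Assume:
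\begin{enumerate}
\item[(a)] for each $y\in\TT$, there is a pattern $P_y$ over $V_{\zeta+\nabla u(y)}$ of cost less than $b$ such that $\Psi(y,\pi A)\leq0$ for all $A\in\cK(P_y)$;
\item[(b)] $\Psi_0(A_0)<0$ whenever $A_0\in\mathcal A$ is the mean of a gradient pair with values in $\{\Psi\leq0\}$.
\end{enumerate}
Then there is a pattern $P$ over $V_\zeta$ of cost less than $b+C_1\|u\|^\alpha$ such that $\Psi_0(\pi A)\leq0$ for all $A\in\cK(P)$. The constant $C_1$ depends only on $Z$ and its Euclidean norm.
\end{lemma}

By taking maxima, we may impose finitely many conditions at once.

\begin{proof}
\emph{Step 1: flattening.} Let $Q$ be a fundamental parallelepiped of $\Lambda$ and let $n$ be large. Call the $n\Lambda$-translates of $nQ$ \emph{cells}. Multiply $u$ by a cutoff function supported inside $nQ$ and equal to $1$ except in a boundary layer of width $\sqrt n$. Fill the rest of $nQ$ as far as possible with cubes from a grid of mesh $n^{-2}$, and call their centers $y_i$. On each cube, use another cutoff to replace $u$ by its first-order Taylor polynomial at $y_i$ in a neighborhood of the concentric cube $R_i$ of side $(1-1/n)n^{-2}$. Call the result $u_n$. Then $\nabla u_n=\nabla u(y_i)$ near $R_i$, and the cubes $R_i$ fill a proportion $1-o(1)$ of $nQ$.

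The second correction and its first two derivatives are $O(n^{-4}\|u\|)$, $O(n^{-1}\|u\|)$, and $O(n^2\|u\|)$. So $|\nabla u_n|\leq2$. If we add translates of $u_n$ to $\langle\zeta,\cdot\rangle$ on any set of cells, then the graph of the sum in the direction $h$ satisfies
\[
\theta(x,r)\lesssim\|u\|\big(\min(r,1/r)+\min(n^2r,n^{-4}/r)\big).
\]
Hence all of these graphs have $S_\alpha\lesssim\|u\|^\alpha$.

\emph{Step 2: insertion.} Over a neighborhood of $R_i$, the graph is a translate of $V_{\zeta+\nabla u(y_i)}$. Place on this plane the pattern $P_{y_i}$, scaled by $1/m$, and switch on those modifications that project into $R_i$. Doing this for all $i$ defines a pattern $P_{n,m}$ over $V_\zeta$ whose lattice projects to $n\Lambda$. Apply Lemma \ref{l:surgery} with $\eta=O(1/m)$ and $r_*$ independent of $m$. Since only finitely many patterns $P_{y_i}$ occur, $\cost(P_{n,m})<b+C_1\|u\|^\alpha$ for large $m$.

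Suppose that none of these patterns works. Then for all large $n$ and all $m\geq m(n)$, there is $A_{n,m}\in\pi\cK(P_{n,m})$ with $\Psi_0(A_{n,m})>0$.

\emph{Step 3: passing to the limit.} Fix $n$, extend $u_n$ periodically, and let $\iota(y)=y+(\langle\zeta,y\rangle+u_n(y))h$. Let $Q^+$ be the union of $nQ$ and the adjacent cells. Call $H:Q^+\to\RR^k$ \emph{good} if $H=g\circ\iota$ with $g$ a $D$-bi-Lipschitz map on $\iota(Q^+)$, and $\Psi(y_i,DH^{-1})\leq0$ a.e.\ on each $R_i$. By Arzel\`a--Ascoli, Lemma \ref{l:blowup}, and (a), there are numbers $\delta_m\to0$ with the following property. If $g:Z\to\RR^k$ is $kD$-Lipschitz, and is $D$-bi-Lipschitz on the part of the periodic surface of $P_{n,m}$ over $Q^+$, then $g\circ\iota$ is uniformly within $\delta_m$ of a good map. By periodicity, the same holds at every cell.

By the definition of $\cK(P_{n,m})$, for arbitrarily large $R$ there is a map $g$ that meets this hypothesis at every cell of a parallelepiped $\Omega_R$ of size $\simeq R$, and for which $H=g\circ\iota$ satisfies $H(y)=A_{n,m}^{-1}y+o(R)$ on $\Omega_R$. Fix coordinates on $V$. As $R\to\infty$, the averages over $\Omega_R$ satisfy
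\begin{equation}\label{e:averages}
\begin{aligned}
\avg\det DH&\to\det A_{n,m}^{-1},&\avg\adj DH&\to\adj A_{n,m}^{-1},\\
\avg\big(\cos\xi(y)\,\xi\circ\adj DH\big)&\to0,&\avg\big(\cos\xi(y)\,DH\,z\big)&\to0
\end{aligned}
\end{equation}
for every frequency $\xi$ of $\TT$ and $z\in\ker\xi$. The first two limits follow by rescaling, because minors of gradients are weakly continuous under uniform convergence of uniformly Lipschitz maps. The third follows by integrating by parts, since the columns of $\adj DH$ are divergence free. The fourth follows by integrating $H(y)-A_{n,m}^{-1}y$ by parts in the direction $z$.

On each cell, replace $H$ by a nearby good map. By weak continuity again, each average in \eqref{e:averages} changes by an amount that tends to $0$ with $\delta_m$. The Jacobian of a good map has constant sign and is bounded away from $0$. The good maps of adjacent cells are $2\delta_m$-close on a common cell, so for large $m$ all the signs agree.

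Pick $y$ uniformly in $\Omega_R$, and let $A$ be the inverse derivative at $y$ of the good map of its cell. Let $R\to\infty$, then $m\to\infty$, then $n\to\infty$, along subsequences for which $A_{n,m}$ and the law of $(y\bmod\Lambda,A)$ on $\TT\times\mathcal A$ converge. Since $\adj DH=(\det DH)DH^{-1}$, \eqref{e:averages} shows that the limit is a gradient pair whose mean $A_0$ is the limit of $A_{n,m}$. It satisfies $\Psi\leq0$ almost surely, while $\Psi_0(A_0)\geq0$. This contradicts (b).
\end{proof}

\subsection{Combining patterns at no cost}

Our first application of Lemma \ref{l:key} interleaves two patterns so that every parameterization is constrained by both. Each point of the surface pays for only one of them. This will free us from having to know in advance the direction in which a parameterization stretches most.

\begin{lemma}[combining]\label{l:combine}
Let $P_+$ and $P_-$ be patterns over $V$ of cost less than $b\leq b_0$, and let $\delta>0$. There is a pattern $P$ over $V$ of cost less than $b$ with $C(P)\subset(1+\delta)\big(C(P_+)\cap C(P_-)\big)$.
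\end{lemma}

\begin{proof}
A symmetric convex body is approximated by finite intersections of centered ellipsoids containing it. So it suffices to fix finitely many Euclidean norms on $V$ and $\eta>0$, and to find $P$ such that, for each of these norms and each sign,
\begin{equation}\label{e:goal}
\sup_{\cK(P)}\|A\|\leq L_\pm+2\eta,\qquad\text{where }L_\pm=\sup_{\cK(P_\pm)}\|A\|.
\end{equation}
Let $D'$ be a bi-Lipschitz bound for $\mathcal A$ in all of these norms, and define $\Phi$ for each norm by \eqref{e:Phi} with $D'$ in place of $D$. Put $\psi(t)=-\eta e^{-Rt}$, where $R>0$ and $\eta e^R\geq D'$. We choose $\lambda$ large, $\kappa\leq\eta$ small, an integer $M$ large, and $0<d\leq1/M$ small, in this order. Implicit constants do not depend on these four parameters.

Fix coordinates on $V$. Let $\Xi$ consist of $M$ functionals $y\mapsto y_1\cos\vartheta_i+y_2\sin\vartheta_i$ with rational coefficients and $|\vartheta_i-\pi i/M|\leq M^{-2}$, $1\leq i\leq M$. They are frequencies for a suitable lattice. Let $w$ be a unit vector for one of our norms, and put $\rho=|(w_1,w_2)|\lesssim1$. Once $\lambda$ and $\kappa$ are fixed, $\mu/\lambda$ is bounded below. So for large $M$, uniformly in $w$,
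\[
\#\{\xi\in\Xi:|\tau_\xi|\leq t\}\simeq M\min(1,t/\rho)\quad\text{for all }t\geq\mu/\lambda.
\]
Summing over dyadic ranges of $|\tau_\xi|$ gives $\Gamma\simeq s^2M\mu^{-2}\min(1,\mu/\rho)$. Thus
\begin{equation}\label{e:count}
s^2M/(\lambda\sqrt\kappa)\lesssim\Gamma\lesssim\lambda s^2N_0/\mu^2.
\end{equation}
In particular, \eqref{e:spectral} holds whenever $|s|\simeq d$.

We claim that for all $n\geq0$ and $t\in\RR$, there is a pattern $P(n,t)$ over $V$ of cost less than $b$ such that, for each norm and each sign,
\begin{equation}\label{e:walk}
\Phi(A)+\psi(\pm t)\leq T_n^\pm:=\kappa+\max(L_\pm,\,D'-nd^2M)\quad\text{on }\cK(P(n,t)).
\end{equation}
The case $t=0$ with $n$ large gives \eqref{e:goal}. For $t\geq1$ we may take $P_+$, because $\psi\leq0$ and $\psi(-t)\leq-D'$. For $t\leq-1$ we take $P_-$. For $n=0$ either will do.

To pass from $n$ to $n+1$ when $|t|<1$, apply Lemma \ref{l:sub} with $\zeta=0$, $u=0$, and $P_y=P(n,t+d\phi(y))$. To verify (b), suppose that a gradient pair satisfies $\Phi(A)+\psi(\pm(t+d\phi(y)))\leq T_n^\pm$, while $\Phi(A_0)+\psi(\pm t)\geq T_{n+1}^\pm\geq T_n^\pm-d^2M$. By Taylor's theorem, \eqref{e:constraint} holds with
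\[
s=\pm d\psi'(\pm t),\qquad\gamma=d^2M+Cd^2\phi^2.
\]
Here $|s|\simeq d$ and $\EE[\gamma]\lesssim d^2M$. By \eqref{e:count}, $\EE[\gamma]\leq\Gamma$ if $\kappa$ is small, which contradicts Lemma \ref{l:key}.
\end{proof}

For $0<b\leq b_0$, let $C(V,b)$ be the intersection of the bodies $C(P)$ over all patterns $P$ over $V$ of cost less than $b$. It satisfies \eqref{e:body} and grows as $b$ decreases. By compactness and Lemma \ref{l:combine},
\begin{equation}\label{e:attain}
\text{for every $\delta>0$, some $P$ of cost less than $b$ has }C(P)\subset(1+\delta)C(V,b).
\end{equation}

\subsection{Rotating the plane}

Let $\mathcal G$ be the Grassmannian of $k$-planes in $Z$. Let $\mathcal Z\subset\mathcal G\times Z$ be the closure of $\{(V,z):z\in C(V,b),\ 0<b\leq b_0\}$, and let $C$ be the convex hull of its projection to $Z$. Then $C$ is a symmetric convex body with $B(0,1/D)\subset C\subset B(0,D)$. It will be the unit ball of $N$.

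Call $x\in C$ \emph{round} if, for some Euclidean norm on $Z$, the only points of $C$ of maximal norm are $\pm x$.

\begin{lemma}[rotation]\label{l:rotate}
If $x$ is round, then $(V,x)\in\mathcal Z$ for every $V\in\mathcal G$ containing $x$.
\end{lemma}

\begin{proof}
Use the Euclidean norm $|\cdot|_2$ for which $x$ is round, scaled so that $|x|_2=1$.

\emph{Step 1: a test function.} The planes containing $x$ form a connected submanifold $\mathcal G_x$ of $\mathcal G$. The set $\mathcal V=\{V:(V,x)\in\mathcal Z\}$ is a nonempty closed subset of $\mathcal G_x$. Suppose that $\mathcal V\neq\mathcal G_x$. Then some closed coordinate ball in $\mathcal G_x$ meets $\mathcal V$ in just one point $V_0$, which lies on its boundary. Hence there is a smooth function $\psi$ on $\mathcal G$ such that $\psi|_{\mathcal V}$ is maximal only at $V_0$, while $V_0$ is not a critical point of $\psi|_{\mathcal G_x}$.

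Given $V$ and a unit vector $h\perp V$, define $e=e(V,h)\in V$ by
\begin{equation}\label{e:taylor}
\psi(V_\zeta)=\psi(V)+\langle e,\zeta\rangle+O(|\zeta|^2).
\end{equation}
The tangent space of $\mathcal G_x$ at $V_0$ is spanned by variations of this form with $\zeta\perp x$. So $e(V_0,h)\notin\RR x$ for some $h$. By continuity, there are an open neighborhood $\mathcal U$ of $(V_0,\pm x)$ and $c_0>0$ such that every $(V,z)\in\mathcal U\cap\mathcal Z$ has $z\neq0$ and admits an $h$ for which $e(V,h)$ has Euclidean distance at least $c_0$ from $\RR z$.

As $\eta\downarrow0$, the maximizers of $|z|_2+\eta\psi(V)$ on $\mathcal Z$ tend to $(V_0,\pm x)$. After multiplying $\psi$ and $c_0$ by a small constant, we may therefore assume that $|z|_2+\psi(V)$ has maximum $m$ on $\mathcal Z$ and is at most $m-2\sigma$ on $\mathcal Z\setminus\mathcal U$, for some $\sigma>0$. Put
\[
\ell(b)=\sup\{|z|_2+\psi(V):V\in\mathcal G,\ z\in C(V,b)\}.
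\]
Then $\ell(b)\uparrow m$ as $b\downarrow0$. Fix $b_1$ with $\ell(b_1)>m-\sigma$. We will find $C_2$ such that, for all sufficiently small $\epsilon>0$,
\begin{equation}\label{e:decay}
\ell(b+C_2\epsilon^\alpha)\leq\ell(b)-\epsilon\quad\text{whenever }0<b\leq b_1-C_2\epsilon^\alpha.
\end{equation}
Iterating \eqref{e:decay} gives $\sigma\geq b_1\epsilon^{1-\alpha}/(2C_2)$. Since $\alpha>1$, this is the desired contradiction.

\emph{Step 2: parameters.} Suppose that \eqref{e:decay} fails. Then there are $V$ and $z\in C(V,b+C_2\epsilon^\alpha)$ with
\begin{equation}\label{e:z}
|z|_2>L-\epsilon,\qquad\text{where }L=\ell(b)-\psi(V).
\end{equation}
If $\epsilon<\sigma$, then $(V,z)\in\mathcal U$. Take $h$ and $e$ as in Step 1, and choose an orthonormal basis of $V$ with $e_1=z/|z|_2$ and $\langle e,e_2\rangle\geq c_0$. Write $y=(y_1,y')$ in this basis and introduce a second Euclidean norm on $V$,
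\[
|y|_*^2=y_1^2+\tfrac14|y'|_2^2.
\]
Let $\|\cdot\|$ and $\|\cdot\|_*$ be the operator norms for $|\cdot|_2$ and $|\cdot|_*$. Define $\Phi$ by \eqref{e:Phi}, using $|\cdot|_*$ and a bi-Lipschitz bound $D'$ for $\mathcal A$. Choose $\lambda$ large and then $K$ so that $KE\geq\lambda^4$ on $\mathcal A$. Put
\[
\kappa=K\epsilon,\qquad g=\frac1{2\lambda^2K},\qquad T=\lceil(K+3)/g\rceil.
\]
Let $M\geq4\sqrt K$ be an integer that is large compared with $T$ and $D'$. The numbers $D',\lambda,K,g,T,M$ do not depend on $\epsilon$, $b$, $V$, or $z$, and $\epsilon$ is small in terms of all of them. Define
\[
\xi_i=e_2+i\sqrt\epsilon\,e_1\quad(i\in\ZZ,\ |i|\leq M),\qquad u(y)=\epsilon\sum_i\frac{\sin\langle\xi_i,y\rangle}{\langle e,\xi_i\rangle}.
\]
Then $u$ is periodic, $\|u\|\lesssim M\epsilon/c_0$, and $\langle e,\nabla u\rangle=\epsilon\phi$, where $\phi=\sum_i\cos\langle\xi_i,\cdot\rangle$. Choose $C_2$ so that $TC_1\|u\|^\alpha\leq C_2\epsilon^\alpha$.

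\emph{Step 3: induction.} We claim that for $0\leq n\leq T$ and $|\zeta|_2\leq(T-n)\|u\|$, there is a pattern $P(n,\zeta)$ over $V_\zeta$ of cost less than $b+nC_1\|u\|^\alpha$ such that all $A\in\pi\cK(P(n,\zeta))$ satisfy
\begin{align}
\|A\|+\langle e,\zeta\rangle&\leq L+\big(1+n(2M+2)\big)\epsilon,\label{e:ind1}\\
\Phi(A)+\langle e,\zeta\rangle&\leq L+(1+K-ng)\epsilon.\label{e:ind2}
\end{align}
Granting this, $\|A\|_*\leq L-2\epsilon$ on $\cK(P(T,0))$. Since $z\in C(P(T,0))$, we get $|z|_2=|z|_*\leq L-2\epsilon$, contrary to \eqref{e:z}.

For $n=0$, use \eqref{e:attain} to choose a pattern over $V_\zeta$ with $\|A\|\leq\ell(b)-\psi(V_\zeta)+\epsilon/2$ on $\cK$. By \eqref{e:taylor}, this gives \eqref{e:ind1}, and \eqref{e:ind2} follows because $\Phi(A)\leq\|A\|+\kappa$.

To pass from $n$ to $n+1$, apply Lemma \ref{l:sub} with $P_y=P(n,\zeta+\nabla u(y))$. Consider a gradient pair that satisfies \eqref{e:ind1} and \eqref{e:ind2} at level $n$ with $\zeta+\nabla u(y)$ in place of $\zeta$. We must show that its mean $A_0$ satisfies both strictly at level $n+1$. For \eqref{e:ind1}, this follows from \eqref{e:Y1} and $|\phi|\leq2M+1$. Suppose that it is false for \eqref{e:ind2}. Then \eqref{e:constraint} holds with $s=\epsilon$ and $\gamma=g\epsilon$. Moreover, comparison with \eqref{e:ind1} gives
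\[
\|A_0\|-\|A_0\|_*\leq T(2M+3)\epsilon.
\]
Let $A_0v=\|A_0\|_*w$ with $|v|=|w|_*=1$. Then $|w|_2\leq\|A_0\|/\|A_0\|_*$, and hence
\[
\tfrac34|w'|_2^2=|w|_2^2-1\lesssim D'TM\epsilon.
\]
By the choice of $M$, we have $|w'|_2\leq M\sqrt\epsilon/4$, and so $1/2\leq|w_1|\leq1$. The norm of $\xi_i$ dual to $|\cdot|_*$ lies in $[2,3]$. Thus, with $i_0=-w_2/(w_1\sqrt\epsilon)\in[-M/2,M/2]$,
\[
\tfrac16\sqrt\epsilon\,|i-i_0|\leq|\tau_{\xi_i}|\leq\tfrac12\sqrt\epsilon\,|i-i_0|.
\]
Write $\mu=\beta\sqrt\epsilon$, so that $\lambda^3\leq\beta\leq\lambda\sqrt K$. It follows that $N_0\geq\beta/\lambda$, and that $\Gamma\lesssim\epsilon/\beta$ with an absolute constant. So \eqref{e:spectral} holds for large $\lambda$. Finally, $\Gamma\geq\epsilon^2/(2\mu^2)\geq g\epsilon=\EE[\gamma]$. This contradicts Lemma \ref{l:key} and completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
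Let $N$ be the norm with unit ball $C$. Let $x$ be round for the Euclidean norm $|\cdot|_2$, let $z\in Z$, and choose $V\in\mathcal G$ containing $x$ and $z$. By Lemma \ref{l:rotate} and \eqref{e:attain}, there are patterns $P_n$ over planes $V_n\to V$ such that $C(P_n)\subset(1+1/n)C$ and $\dist(x,C(P_n))\to0$. Choose $A_n\in\cK(P_n)$ with $\|A_n\|\to|x|_2$. A subsequence converges to a $D$-bi-Lipschitz linear map $A:\RR^k\to V$ that takes the unit ball into $C$ and has $\|A\|=|x|_2$. Because $x$ is round, $x=Av$ for a unit vector $v$. Therefore
\[
N(x+z)^2+N(x-z)^2\leq|v+A^{-1}z|^2+|v-A^{-1}z|^2\leq2+2D^2|z|^2.
\]

The left side is convex in $x$, so the bound persists on the closed convex hull of the round points. This hull is all of $C$. Indeed, any point that maximizes a Euclidean norm on $C$ is round, as one sees by halving the norm on its orthogonal complement. For a linear functional $f$, the maximizers of $f^2+t|\cdot|_2^2$ nearly maximize $|f|$ as $t\downarrow0$. Now \eqref{e:smooth} follows by homogeneity.
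\end{proof}

\begin{remark}[Ahlfors regularity]\label{r:area}
In both of our constructions, the surfaces $\Sigma_i$ of Lemma \ref{l:glue} lie in finite-dimensional spaces that are fixed before $b$ is chosen. In such a space, let $\Sigma^j\ni0$ be model surfaces with $S_\alpha(\Sigma^j)\to0$. By the quantitative form of Theorem \ref{t:known} in \cite{ENV}, they have parameterizations on any fixed ball whose Euclidean bi-Lipschitz constants tend to $1$. A subsequence converges to an affine isometry. The derivatives converge weakly and their norms converge, so they converge in $L^2$. By the area formula, $\mathcal H^k(\Sigma^j\cap B(0,1))$ tends to the measure of the unit ball of a $k$-plane. Taking $b$ small enough, we thus have $\mathcal H^k(\Sigma_i\cap B(x,r))\simeq_kr^k$ for all $x\in\Sigma_i$ and $r>0$. The two cases in the proof of Lemma \ref{l:glue} give the same estimate for $\Sigma$.
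\end{remark}

\begin{remark}[what is left open]
For $\ell_p$ with $1<p<2$, we have not shown that $U_\alpha$ can replace $S_\alpha$ in Theorem \ref{t:main}, nor decided whether the examples embed into $\ell_2$. The argument of this section uses the fact that the target has dimension exactly $k$.
\end{remark}

\section{The Analyst's Traveling Salesman Theorem and Hilbert space}\label{s:curves}

A \emph{multiresolution family} $\mathscr G$ for $E\subset\XX$ with inflation factor $A>1$ consists of the balls $B(x,A2^{-n})$, where $x$ runs through nested $2^{-n}$-nets of $E$, $n\in\ZZ$. As in \cite{BM1}, set
\[
\beta_E(Q)=\inf_{\text{lines }L}\ \sup_{x\in E\cap Q}\frac{\dist(x,L)}{\diam Q},\qquad S_{E,p}(\mathscr G)=\diam E+\sum_{Q\in\mathscr G}\beta_E(Q)^p\diam Q.
\]

\begin{proposition}
Let $\dim\XX\geq2$, $A>1$, and $1<p<\infty$. Suppose that, for all $E$ and $\mathscr G$ as above, $E$ lies in a rectifiable curve if and only if $S_{E,p}(\mathscr G)<\infty$. Then $p=2$ and $\XX$ is isomorphic to a Hilbert space.
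\end{proposition}

\begin{proof}
Write $\XX=\RR e\oplus Y$ with $Y$ closed. It suffices to show that $Y$ has type $p$ and cotype $p$, since this forces $p=2$ and Kwapie\'n's theorem applies. Let $\rho_i$ be the Rademacher functions on $[0,1]$. Given $z_i\in Y$ with $|z_i|\leq1/4$, put
\[
M_n=\sum_{i\leq n}\rho_iz_i,\qquad f_n(t)=te+\int_0^tM_n,\qquad f=\lim_nf_n,\qquad E=f([0,1]).
\]
The map $f$ is injective and the $f_n$ are inscribed polygons. So $E$ lies in a rectifiable curve if and only if $(M_n)$ is bounded in $L^1$. By Kahane's inequality, this is equivalent to boundedness of $m_n=1+\|M_n\|_{L^2}$.

If $Y$ fails cotype $p$, concatenate finite sequences to get $\|M_n\|_{L^2}\leq1$ and $\sum|z_i|^p=\infty$. On at least half of the dyadic intervals of length $2^{-n}$, we have $|M_n|\leq2$. The images of the endpoints and midpoint of such an interval are $O(2^{-n})$ apart, have equally spaced $e$-coordinates, and have second difference of norm $2^{-n}|z_{n+1}|$. Hence every line misses one of them by $\gtrsim2^{-n}|z_{n+1}|$. They lie in a ball of $\mathscr G$ of radius $\simeq2^{-n}$, and each ball arises from boundedly many intervals. So $S_{E,p}(\mathscr G)=\infty$, although $E$ is a rectifiable curve.

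If $Y$ fails type $p$, concatenate blocks, the $l$th of which has $\|\sum\rho_iz_i\|_{L^2}=l$ and $\sum|z_i|^p\leq4^{-lp}$. Then $m_n\to\infty$ and $\sum m_i|z_i|^p<\infty$. Since $|f-f_n|\leq2^{-n-2}$, there are $\lesssim1+|M_n|$ points of the $2^{-n}$-net over a dyadic interval $I$ of length $2^{-n}$. Their balls satisfy
\[
\beta_E(Q)\lesssim\sum_{i>n}2^{n-i}|z_i|+\sum_{i\leq n}\chi_i(I)|z_i|,
\]
where $\chi_i(I)$ is $1$ if $\rho_i$ is nonconstant on $(2A+1)I$ and is $0$ otherwise. The intervals with $\chi_i(I)=1$ have total length $\lesssim2^{i-n}$, and hence measure $\lesssim m_n2^{(i-n)/2}$ with respect to $(1+|M_n|)\,dt$. By the inequalities of Minkowski and H\"older, generation $n\geq0$ contributes
\[
\lesssim m_n\sum_i2^{-|n-i|/(2p)}|z_i|^p
\]
to $S_{E,p}(\mathscr G)$. This is summable in $n$, because $m_n\leq(1+|n-i|)m_i$. The generations $n<0$ contribute a finite amount, because $p>1$. So $S_{E,p}(\mathscr G)<\infty$, although $E$ lies in no rectifiable curve.
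\end{proof}

\end{document}
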